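\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{conjecture}{\bf Conjecture}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{{\Large Ramsey numbers of loose paths and cycles in every uniformity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cP^k_n$ and $\cC^k_n$ be the $k$-uniform loose path and loose cycle with $n$ edges. Omidi and Shahsiah conjectured that
$$R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=R(\cC^k_n,\cC^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor$$
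whenever $k\geq 3$ and $n\geq m\geq 3$. We prove this conjecture in full, and for $m=2$ as well. We also show that $R(\cC^k_n,\cP^k_m)=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$ for $n>m\geq 2$. This determines the Ramsey number of every pair of loose paths or cycles with at least two edges, for all $k\geq 3$. The proof is elementary and self-contained.
\end{abstract}

\section{Introduction}

Let $\mathcal{G}$ and $\mathcal{G}'$ be $k$-uniform hypergraphs. Their {\it Ramsey number} $R(\mathcal{G},\mathcal{G}')$ is the least $N$ for which no red-blue coloring of the edges of the complete $k$-uniform hypergraph $\cK^k_N$ avoids both a red $\mathcal{G}$ and a blue $\mathcal{G}'$. The {\it loose path} $\cP^k_n$ has edges
$$e_i=\{v_{i-1}\}\cup I_i\cup\{v_i\},\qquad 1\leq i\leq n,$$
where $v_0,\ldots,v_n$ are distinct vertices and $I_1,\ldots,I_n$ are pairwise disjoint $(k-2)$-sets avoiding them. For $n\geq 2$, identifying $v_n$ with $v_0$ gives the {\it loose cycle} $\cC^k_n$. Thus $\cP^k_n$ has $(k-1)n+1$ vertices and $\cC^k_n$ has $(k-1)n$. We call $n$ the {\it length}, the $v_i$ the {\it junctions}, and $I_i$ the {\it interior} of $e_i$. All paths and cycles below are loose.

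The Ramsey numbers of paths in graphs were found by Gerencs\'er and Gy\'arf\'as \cite{GG}. For hypergraphs the first results were asymptotic: Haxell et al.\ \cite{HLPRRSS} for $k=3$, and Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for every fixed $k\geq3$, showed that $R(\cC^k_n,\cC^k_n)=(1+o(1))(k-\frac12)n$. Gy\'arf\'as and Raeisi \cite{GR} obtained the exact diagonal values for lengths $3$ and $4$ and asked for the general $3$-uniform values. After partial progress in \cite{MORS}, their question was answered by Omidi and Shahsiah \cite{OS3}, who went on to propose the following.

\begin{conjecture}[\cite{OS}]\label{conj}
If $k\geq 3$ and $n\geq m\geq 3$, then
\begin{equation}\label{eq:main}
R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=R(\cC^k_n,\cC^k_m)+1=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor .
\end{equation}
\end{conjecture}

In \cite{OS} they reduced the conjecture to its last equality, reproved it for $k=3$, and proved it for $m=3$. The last equality has also been established in the following ranges:
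\begin{itemize}
\item $n=m$ and $k\geq 8$ \cite{OSd} (it is noted in \cite{OS4} that the method can be adapted to $k=7$);
\item $k=4$, unless $n=m$ is even \cite{OS4};
\item $k=5$ and $n\geq\lfloor 3m/2\rfloor$ \cite{S5}.
\end{itemize}
To our knowledge the remaining cases were open. These include the case $n>m\geq 4$ for every $k\geq 6$. We settle all of them.

\begin{theorem}\label{main}
Let $k\geq 3$. Then {\rm(\ref{eq:main})} holds for all $n\geq m\geq 2$. In particular, Conjecture {\rm\ref{conj}} is true. Moreover, for all $n>m\geq 2$,
\begin{equation}\label{eq:cp}
R(\cC^k_n,\cP^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor .
\end{equation}
\end{theorem}

For $k=3$ and $m\geq 3$, formula (\ref{eq:cp}) was proved in \cite{OS3}.

We follow the inductive scheme of Omidi and Shahsiah \cite{OS3,OS,OS4}. Given a red $\cC^k_{n-1}$ and no red $\cC^k_n$, they grow a blue path along the red cycle, two edges at a time, keeping its ends outside the cycle and leaving one vertex of the last red edge unused. For large $k$, the edges that are forced to be blue may have many vertices outside the red cycle, and there are too few such vertices to continue. The new ingredient is to reroute the red cycle while the blue path grows, so that the two stay almost on top of each other. We show that two more blue edges then cost only one more vertex outside the red cycle, whatever the value of $k$. The rerouting uses red and blue edges that differ in one vertex, a device of Gy\'arf\'as and Raeisi \cite{GR}. It also uses edges containing an end of the red path and an end of the blue path. Such an edge can extend one of the two paths whichever color it has, as in the classical argument of \cite{GG}.

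This construction occupies Section 2. In Section 3 we close the blue path and determine $R(\cC^k_n,\cC^k_m)$. Section 4 treats the numbers involving paths. The lower bounds are known (see \cite[Lemma 1]{GR} and \cite{OS3}), and we recall the coloring.

\begin{lemma}\label{lower}
Each Ramsey number in Theorem {\rm\ref{main}} is at least the value claimed for it.
\end{lemma}

\begin{proof}
Split the vertices into sets $A$ and $B$ with $|B|=\lfloor\frac{m-1}{2}\rfloor$. Color the edges inside $A$ red and all others blue. A vertex lies in at most two edges of a path or cycle, so every blue path or cycle has at most $2|B|<m$ edges. There is no red $\cC^k_n$ if $|A|=(k-1)n-1$, and no red $\cP^k_n$ if $|A|=(k-1)n$.
\end{proof}

From now on $k\geq 3$, and only upper bounds need proof. We write $+$ for a disjoint union of sets and single vertices, so that $e_i=v_{i-1}+I_i+v_i$, and $X-x$ for $X\setminus\{x\}$. A path is an {\it $a$--$a'$ path} if $a\neq a'$, the vertex $a$ lies in its first edge only, and $a'$ lies in its last edge only. Two $a$--$a'$ paths with no other common vertex form a cycle. If $e$ is an edge of a cycle $\cC$, then $\cC-e$ is the path formed by the other edges.

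\section{Blue paths along a red cycle}

In this section we construct a long blue path that stays close to a red cycle. We begin with an observation used in \cite{GR}. It holds because any $j$-set can be turned into any other by exchanging one element at a time.

\begin{remark}\label{conn}
If the $j$-subsets of a finite set are colored red and blue and both colors occur, then there are a $(j-1)$-set $S$ and elements $t,t'$ such that $S+t$ is red and $S+t'$ is blue.
\end{remark}

\begin{lemma}\label{switch}
In a red-blue coloring of $\cK^k_N$, let $e=y+I+v$ be a red edge and let $F$ be a set disjoint from $e$. Suppose that some blue edge inside $e\cup F$ contains $y$. Then there are a red edge $f$ and a blue edge $g$ inside $e\cup F$ such that $y,v\in f$, $y\in g$ and $|f\cap g|=k-1$.
\end{lemma}

\begin{proof}
Consider the edges $y+T+v$ with $T\subseteq I\cup F$. If one of them is blue, apply Remark \ref{conn}. If all are red, the given blue edge has the form $g=y+Y$ with $Y\subseteq I\cup F$, and we take $f=y+(Y-t)+v$ for any $t\in Y$.
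\end{proof}

For the rest of the section we make the following assumption.
\begin{itemize}
\item[$(\ast)$] $n\geq 3$, and $\cH=\cK^k_N$ is colored red and blue so that it contains a red $\cC^k_{n-1}$ but no red $\cC^k_n$.
\end{itemize}
A {\it base cycle} is any red copy $\cC=e_1e_2\ldots e_{n-1}$ of $\cC^k_{n-1}$. We write $e_i=v_{i-1}+I_i+v_i$, with $v_{n-1}=v_0$. The set of vertices outside $\cC$ is denoted by $W(\cC)$. Its size
$$\omega=N-(k-1)(n-1)$$
is the same for all base cycles. The absence of a red $\cC^k_n$ is used only through the next lemma.

\begin{lemma}\label{basic}
Let $e$ be an edge of a base cycle $\cC$, with interior $I$, and suppose that $\cC-e$ is an $a$--$a'$ path. If $Y$ and $Y'$ are $(k-1)$-subsets of $I\cup W(\cC)$ with $|Y\cap Y'|=1$, then at least one of $a+Y$ and $a'+Y'$ is blue.
\end{lemma}

\begin{proof}
Otherwise these two edges and $\cC-e$ form a red $\cC^k_n$.
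\end{proof}

Let $1\leq\ell\leq n-2$. An {\it $\ell$-frame} consists of a base cycle $\cC=e_1\ldots e_{n-1}$, a blue $b_0$--$b$ path $\cQ$ of length $\ell$, and distinct vertices $r_0\in e_1-v_1$ and $r\in e_\ell-v_{\ell-1}$, such that
\begin{itemize}
\item[(i)] $V(\cQ)\cap V(\cC)\subseteq e_1\cup\cdots\cup e_\ell$;
\item[(ii)] $b_0,b\notin V(\cC)$;
\item[(iii)] $r_0,r\notin V(\cQ)$.
\end{itemize}
Thus $e_1\ldots e_\ell$ is a red $r_0$--$r$ path, and each of the two paths has its ends off the other. A vertex is {\it free} if it lies in neither $\cC$ nor $\cQ$. Our aim is a long frame with enough free vertices. We first find short ones.

\begin{lemma}\label{start1}
If $\omega\geq k$, then there is a $1$-frame with $\omega-2$ free vertices.
\end{lemma}

\begin{proof}
Take a base cycle $\cC$ and put $P=I_1\cup W(\cC)$, so that $|P|\geq 2k-2$. It is enough to find a red edge $f$ and a blue edge $g$ inside $P+v_0+v_1$ with $v_0,v_1\in f$ and $|f\cap g|=k-2$. Indeed, we can then replace $e_1$ by $f$, let $\cQ$ be the edge $g$, and write $g\setminus f=\{b_0,b\}$ and $f\setminus g=\{r_0,r\}$, choosing the names so that $r_0\neq v_1$ and $r\neq v_0$.

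Choose $(k-1)$-sets $Y,Y'\subseteq P$ with $|Y\cap Y'|=1$. If $k=3$, choose them inside $W(\cC)$. By Lemma \ref{basic}, one of $v_0+Y$ and $v_1+Y'$ is blue; call it $g_0$. For $k=3$ we take $f=e_1$ and $g=g_0$.

Let $k\geq 4$, and consider the edges $v_0+T+v_1$ with $T\subseteq P$. If all of them are red, take $g=g_0$ and $f=v_0+T+v_1$ with $|T\cap g_0|=k-3$. Otherwise Remark \ref{conn} gives a red edge $v_0+S+t+v_1$ and a blue edge $v_0+S+t'+v_1$, where $|S|=k-3\geq 1$. Form $T$ from $S$ by deleting one vertex and adding two vertices of $P\setminus(S+t+t')$. The edge $v_0+T+v_1$ meets each of these two edges in $k-2$ vertices, and it differs in color from one of them. This gives $f$ and $g$.
\end{proof}

\begin{lemma}\label{start2}
If $\omega\geq k$ and $n\geq 4$, then there is a $2$-frame with $\omega-2$ free vertices.
\end{lemma}

\begin{proof}
Call a junction $y$ of a base cycle $\cC$ {\it saturated} if there are an edge $e\ni y$ of $\cC$ and a $(k-1)$-set $F\subseteq W(\cC)$ such that every edge inside $e\cup F$ containing $y$ is red. We first find a base cycle $\cC'=f_1e_2\ldots e_{n-1}$, a blue edge $g_1$ and a $(k-1)$-set $F\subseteq W(\cC')$ with the following properties:
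\begin{itemize}
\item $v_1\in g_1$ and $|f_1\cap g_1|=k-1$;
\item the vertex $b_0$ of $g_1\setminus f_1$ lies in $W(\cC')\setminus F$;
\item some blue edge inside $e_2\cup F$ contains $v_1$.
\end{itemize}

\noindent{\bf Case 1.} Some base cycle $\cC$ has a saturated junction.

Label $\cC$ so that this junction is $v_0$, with witnesses $e_1$ and $F$. Choose $b_0\in W(\cC)\setminus F$, $w\in F$ and $t\in I_1$. The edges $v_0+I_1+w$ and $v_0+t+(F-w)$ are red. By Lemma \ref{basic}, applied to $e_1$, the edges $v_1+F$ and $g_1=v_1+I_1+b_0$ are blue. Take $f_1=e_1$.

\medskip
\noindent{\bf Case 2.} No base cycle has a saturated junction.

Take any base cycle $\cC$. As $v_1$ is not saturated, Lemma \ref{switch} gives a red edge $f_1\ni v_0,v_1$ and a blue edge $g_1\ni v_1$ inside $e_1\cup W(\cC)$ with $|f_1\cap g_1|=k-1$. Replace $e_1$ by $f_1$ to obtain $\cC'$. The vertex $b_0$ of $g_1\setminus f_1$ lies in $W(\cC')$, and we let $F$ be any $(k-1)$-subset of $W(\cC')-b_0$. The third property holds because $v_1$ is not saturated in $\cC'$.

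\medskip
In both cases Lemma \ref{switch} gives a red edge $f_2\ni v_1,v_2$ and a blue edge $g_2\ni v_1$ inside $e_2\cup F$ with $|f_2\cap g_2|=k-1$. Since $n-1\geq 3$, the sets $f_1\cup g_1$ and $f_2\cup g_2$ meet only in $v_1$. Let $r_0$, $r$ and $b$ be the vertices of $f_1\setminus g_1$, $f_2\setminus g_2$ and $g_2\setminus f_2$, respectively. With these vertices, the cycle $f_1f_2e_3\ldots e_{n-1}$ and the path $g_1g_2$ form a $2$-frame. Only $b_0$ and $b$ lie on the blue path and off the cycle, so $\omega-2$ vertices are free.
\end{proof}

We now describe how a frame is lengthened. Fix an $\ell$-frame with set $F$ of free vertices. Let $j\in\{1,2\}$ satisfy $\ell+j\leq n-2$, and put
$$U=F\cup\big((e_{\ell+1}\cup\cdots\cup e_{\ell+j})-v_\ell\big).$$
This set has $|F|+j(k-1)$ vertices and is disjoint from $e_1\cup\cdots\cup e_\ell$ and from $V(\cQ)$. A {\it $j$-extension} of the frame consists of
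\begin{itemize}
\item a red $a$--$v_{\ell+j}$ path $\cR'$ of length $j$ inside $U+a+b$, where $a\in\{v_\ell,r\}$;
\item a blue $b$--$b'$ path $\cQ'$ of length $j$ inside $U+r+b$, where $b'\in U\setminus V(\cR')$;
\item a vertex $r'\in U\setminus V(\cQ')$ that lies in the last edge of $\cR'$ and in no other edge of $\cR'$.
\end{itemize}
The extension has {\it cost} $c$ if $\cR'$ and $\cQ'$ together cover exactly $j(k-1)+c$ vertices of $U$.

\begin{lemma}\label{book}
A $j$-extension of cost $c$ yields an $(\ell+j)$-frame with $|F|-c$ free vertices.
\end{lemma}

\begin{proof}
Deleting $e_{\ell+1},\ldots,e_{\ell+j}$ from $\cC$ leaves an $a$--$v_{\ell+j}$ path that meets $\cR'$ only in $a$ and $v_{\ell+j}$. Together with $\cR'$ it forms a base cycle, whose $\ell$-th junction is $a$. Since $U+r$ avoids $V(\cQ)$, the union $\cQ\cQ'$ is a blue $b_0$--$b'$ path. We keep $r_0$ and take $r'$ in place of $r$. Note that $r_0$ is still different from the first junction: if $\ell=1$, that junction is now $a$, and $a\neq r_0$.

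The vertices of the cycle outside its first $\ell+j$ edges have not changed, and they avoid $V(\cQ)$ and $U+r+b$. This gives (i). Neither $b_0$ nor $r_0$ belongs to $U+r+b$, so (ii) and (iii) follow from the conditions on $b'$ and $r'$. Finally, the new free vertices are the vertices of $U$ covered by neither $\cR'$ nor $\cQ'$.
\end{proof}

In the next two lemmas we use the notation
$$e=e_{\ell+1},\qquad I=I_{\ell+1},\qquad y=v_{\ell+1},\qquad P=I\cup F,$$
and for a $(k-3)$-set $Z\subseteq P$ we put
$$h(Z)=r+b+Z+y.$$
If $h(Z)$ is red it can replace $e$, and if it is blue it extends $\cQ$. Observe that $\cC-e$ is an $r$--$y$ path, so Lemma \ref{basic} applies to $e$ with the ends $r$ and $y$. We also note the following.

\begin{remark}\label{mixed}
Let $\ell\leq n-3$. If both colors occur among the edges $h(Z)$, then there is a $1$-extension of cost $0$. Indeed, Remark {\rm\ref{conn}} gives a red edge $\cR'=h(S+t)$ and a blue edge $\cQ'=h(S+t')$, and we take $r'=t$ and $b'=t'$.
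\end{remark}

\begin{lemma}\label{single}
If $\ell\leq n-3$, then every $\ell$-frame with at least $k-1$ free vertices has a $1$-extension of cost at most $1$.
\end{lemma}

\begin{proof}
Let $k=3$, and take distinct $t,t'\in F$. By Lemma \ref{basic}, one of $r+t+b$ and $y+t'+b$ is blue. Let $\cQ'$ be this edge and $b'$ its vertex in $F$. Together with $\cR'=e$ and the interior vertex $r'$ of $e$, this is an extension of cost $1$.

Now let $k\geq 4$. By Remark \ref{mixed} we may assume that all edges $h(Z)$ have the same color.

Suppose that they are blue. Let $Z$ consist of $k-4$ vertices of $I$ and a vertex $b'\in F$. Take $\cR'=e$, $\cQ'=h(Z)$ and $r'\in I\setminus Z$. The covered part of $U$ is $I+y+b'$, so the cost is $1$.

Suppose that they are red. Take disjoint $(k-2)$-sets $T,T'\subseteq P$. By Lemma \ref{basic}, one of $r+T+b$ and $y+T'+b$ is blue. Let $\cQ'$ be this edge and let $S$ be its intersection with $P$, so that $|S|=k-2$. Let $Z$ consist of $k-4$ vertices of $S$ and a vertex $r'\in P\setminus S$. Take $\cR'=h(Z)$ and $b'\in S\setminus Z$. The covered part of $U$ is $S+r'+y$, so the cost is again $1$.
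\end{proof}

The next lemma is the main step of the proof. It gains two edges for the same price.

\begin{lemma}\label{double}
Let $\ell\leq n-4$. If there is an $\ell$-frame whose set $F$ of free vertices has size at least $k-1$, then there is an $(\ell+2)$-frame with at least $|F|-1$ free vertices.
\end{lemma}

\begin{proof}
If the frame has a $1$-extension of cost $0$, perform it and then apply Lemma \ref{single}. So assume that it has none. We shall find a $2$-extension of cost $1$, that is, one covering $2k-1$ vertices of $U$. Write
$$e'=e_{\ell+2}=y+I'+v,\qquad P'=I'\cup F,$$
and note that $|P'|\geq 2k-3$.

By Remark \ref{mixed}, all edges $h(Z)$ have the same color. Fix a $(k-3)$-set $Z_0\subseteq I$. We choose a red edge $f$ and a blue edge $g$ as follows.
\begin{itemize}
\item[(B)] If the edges $h(Z)$ are blue, put $f=e$ and $g=h(Z_0)$.
\item[(R)] Suppose that the edges $h(Z)$ are red. Then $r+T+b$ is red for every $(k-2)$-set $T\subseteq P$. Otherwise, for any $b'\in T$, the edges $\cR'=h(T-b')$ and $\cQ'=r+T+b$ with $r'=y$ would form a $1$-extension of cost $0$. Taking $T\subseteq F$, we see from Lemma \ref{basic} that $y+I+b$ is blue. Put $f=h(Z_0)$ and $g=y+I+b$.

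Moreover, if $Y$ is a $(k-1)$-subset of $F$ and $w\in Y$, then taking $T=Z_0+w$ shows that $y+Y$ is blue.
\end{itemize}
In either situation $y\in f\cap g$, $b\in g$, and $f\cup g$ meets $U$ exactly in $I+y$.

\medskip
\noindent{\bf Case 1.} Some blue edge inside $e'\cup F$ contains $y$.

Lemma \ref{switch} gives a red edge $f'\ni y,v$ and a blue edge $g'\ni y$ inside $e'\cup F$ with $|f'\cap g'|=k-1$. Take $\cR'=ff'$ and $\cQ'=gg'$; in both paths the two edges meet in $y$. Let $r'$ and $b'$ be the vertices of $f'\setminus g'$ and $g'\setminus f'$, respectively. This is a $2$-extension covering $|I|+|f'\cup g'|=2k-1$ vertices of $U$.

\medskip
Situation (R) always falls under Case 1. So in the two remaining cases we are in situation (B), where $r\in g$, and
\begin{equation}\label{eq:red}
\text{every edge inside $e'\cup F$ that contains $y$ is red.}
\end{equation}

\noindent{\bf Case 2.} (\ref{eq:red}) holds, and $r+Y$ is blue for some $(k-1)$-set $Y\subseteq P'$.

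Choose $b'\in Y$. The edge $f'=y+(Y-b')+v$ is red by (\ref{eq:red}), and the blue edge $g'=r+Y$ meets $g$ exactly in $r$. Take $\cR'=ef'$, $\cQ'=gg'$ and $r'=v$. This is a $2$-extension, and the covered part of $U$ is $I+y+Y+v$, of size $2k-1$.

\medskip
\noindent{\bf Case 3.} (\ref{eq:red}) holds, and $r+Y$ is red for every $(k-1)$-set $Y\subseteq P'$.

Here we discard $f$ and $g$. Choose disjoint $(k-2)$-sets $T_1,T_2\subseteq P'$, a vertex $b'\in P'\setminus(T_1\cup T_2)$, and vertices $t_1\in T_1$ and $t_2\in T_2$. By (\ref{eq:red}) and the assumption on $r$,
$$\cR'=(r+T_1+t_2)(T_2+y+v)$$
is a red $r$--$v$ path, whose edges meet in $t_2$. The edges $y+T_2+t_1$ and $y+T_1+b'$ are also red by (\ref{eq:red}). Apply Lemma \ref{basic} to the edge $e'$ of $\cC$ with the ends $y$ and $v$. It shows that $v+T_1+b$ and $v+T_2+b'$ are blue. Hence
$$\cQ'=(b+T_1+v)(v+T_2+b')$$
is a blue $b$--$b'$ path. With $r'=y$ we obtain a $2$-extension. The covered part of $U$ is $T_1+T_2+y+v+b'$, of size $2k-1$.

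\medskip
In all three cases Lemma \ref{book} gives the required frame.
\end{proof}

\begin{corollary}\label{long}
Assume $(\ast)$, and let $3\leq m\leq n$ and $N=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$. Then there is an $(m-2)$-frame with at least $k-2$ free vertices.
\end{corollary}

\begin{proof}
Put $s=\lfloor\frac{m-1}{2}\rfloor\geq 1$, so that $\omega=k-1+s\geq k$. Lemma \ref{start1} for odd $m$, or Lemma \ref{start2} for even $m$, gives an $(m-2s)$-frame with $k+s-3$ free vertices. We apply Lemma \ref{double} $s-1$ times. This is possible because before each application the length is at most $m-4\leq n-4$ and at least $k-1$ vertices are free. The final frame has length $m-2$ and at least $k-2$ free vertices.
\end{proof}

\section{Cycle-cycle Ramsey numbers}

In this section we determine $R(\cC^k_n,\cC^k_m)$. The first lemma shows that the free vertices left by Corollary \ref{long} are enough to close the blue path.

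\begin{lemma}\label{close}
Assume $(\ast)$. If there is an $\ell$-frame with at least $k-2$ free vertices, then there is a blue $\cC^k_{\ell+2}$.
\end{lemma}

\begin{proof}
Put $r^*=r_0$ if $\ell=n-2$, and $r^*=v_{\ell+1}$ otherwise. Then $\cC-e_{\ell+1}$ is an $r$--$r^*$ path, and neither $r$ nor $r^*$ lies on $\cQ$. Let $P$ consist of $I_{\ell+1}$ and $k-2$ free vertices, so that $|P|=2k-4$. It suffices to find a blue $b$--$b_0$ path of length two inside $P+r+r^*+b+b_0$. Suppose that there is none.

For a $(k-2)$-set $T\subseteq P$ put
$$p(T)=r+T+b,\qquad q(T)=r^*+T+b_0.$$
If $|T\cap T'|=1$, then $p(T)$ and $q(T')$ are not both red, by Lemma \ref{basic}. They are not both blue either, since they form a $b$--$b_0$ path. Hence
\begin{equation}\label{eq:opp}
p(T)\text{ and }q(T')\text{ have different colors whenever }|T\cap T'|=1.
\end{equation}

We claim that $p(T)$ and $q(T)$ have different colors for every $T$. For $k=3$ this is (\ref{eq:opp}) with $T'=T$. Let $k\geq 4$, and suppose that $|T_1\cap T_2|=k-3$. Let $T'$ consist of one vertex of $T_1\cap T_2$ and the $k-3$ vertices of $P\setminus(T_1\cup T_2)$. It meets each of $T_1$ and $T_2$ in exactly one vertex, so $p(T_1)$ and $p(T_2)$ have the same color by (\ref{eq:opp}). By Remark \ref{conn}, all edges $p(T)$ have one color. By (\ref{eq:opp}), all edges $q(T)$ have the other. This proves the claim.

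Fix $T$. If $p(T)$ is red, then $r^*+(P\setminus T)+b$ is blue by Lemma \ref{basic}. Together with the blue edge $q(T)$ it forms a $b$--$b_0$ path. If $q(T)$ is red, then in the same way $p(T)$ and $r+(P\setminus T)+b_0$ form a blue $b$--$b_0$ path. Both alternatives contradict our supposition.
\end{proof}

Two more lemmas deal with $m=2$. The first is the standard fact that the Kneser graph on the $(k-2)$-subsets of a $(2k-3)$-set is not bipartite.

\begin{lemma}\label{odd}
In a red-blue coloring of $\cK^k_N$, let $P$ be a set of $2k-3$ vertices and let $x\notin P$ be a vertex. There are $(k-1)$-sets $Y,Y'\subseteq P$ with $|Y\cap Y'|=1$ such that $x+Y$ and $x+Y'$ have the same color. These two edges form a $\cC^k_2$.
\end{lemma}

\begin{proof}
Identify $P$ with the integers modulo $2k-3$. For each residue $i$ let
$$Y_i=\{i(k-2),\,i(k-2)+1,\,\ldots,\,(i+1)(k-2)\}.$$
Then $|Y_i\cap Y_{i+1}|=1$ for every $i$. As $2k-3$ is odd, the colors of the edges $x+Y_i$ cannot alternate.
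\end{proof}

\begin{lemma}\label{two}
Assume $(\ast)$. If $\omega\geq k-1$, then there are a blue $\cC^k_2$ and a blue $\cP^k_2$.
\end{lemma}

\begin{proof}
Let $e=x+I+y$ be an edge of a base cycle $\cC$. Choose interior vertices $x'$ and $y'$ of the edges of $\cC-e$ containing $x$ and $y$, respectively. Lemma \ref{basic} applies to $e$ with each of the pairs of ends $(x,y)$, $(x,y')$ and $(x',y)$. Take $Y$ and $Y'$ from Lemma \ref{odd}, for a $(2k-3)$-set $P\subseteq I\cup W(\cC)$.

If $x+Y$ and $x+Y'$ are red, then $y+Y$, $y+Y'$ and $y'+Y'$ are blue. These three edges contain both a $\cC^k_2$ and a $\cP^k_2$.

If $x+Y$ and $x+Y'$ are blue, they form a blue $\cC^k_2$. Also, one of $y+Y'$ and $x'+Y$ is blue. The former makes a $\cP^k_2$ with $x+Y$, and the latter makes one with $x+Y'$.
\end{proof}

\begin{theorem}\label{cycles}
For all $k\geq 3$ and $n\geq m\geq 2$,
$$R(\cC^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor .$$
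\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=m=2$ follows from Lemma \ref{odd}. Let $n\geq 3$ and $N=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$, and suppose that a coloring of $\cK^k_N$ has no red $\cC^k_n$ and no blue $\cC^k_m$.

If $n>m$, then $R(\cC^k_{n-1},\cC^k_m)<N$ by induction, so there is a red $\cC^k_{n-1}$. If $n=m$, then $R(\cC^k_{n-1},\cC^k_{n-1})<N$, and after exchanging the colors if necessary there is again a red $\cC^k_{n-1}$. Thus $(\ast)$ holds. We now obtain a blue $\cC^k_m$ from Lemma \ref{two} if $m=2$, and from Corollary \ref{long} and Lemma \ref{close} if $m\geq 3$. This is a contradiction.
\end{proof}

\section{Ramsey numbers involving paths}

In this section we finish the proof of Theorem \ref{main}. The deduction of (\ref{eq:main}) from Theorem \ref{cycles} is that of \cite[Section 2]{OS}. It rests on \cite[Lemma 2]{GR}, which we reprove in a form that includes $m=2$.

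\begin{lemma}\label{open}
Let $n\geq m\geq 2$ and $N=(k-1)n+\lfloor\frac{m+1}{2}\rfloor$. If a coloring of $\cK^k_N$ has a red $\cC^k_n$ but no red $\cP^k_n$, then it has both a blue $\cC^k_m$ and a blue $\cP^k_m$.
\end{lemma}

\begin{proof}
Let the red cycle have edges $e_i=v_{i-1}+I_i+v_i$, and let $W=\{w_1,\ldots,w_s\}$ be the set of remaining vertices, where $s=\lceil m/2\rceil$. Every edge made of one junction of $e_i$ and $k-1$ vertices of $I_i\cup W$ is blue, since a red one could replace $e_i$ and give a red $\cP^k_n$.

For $1\leq i<m$, let $u_i$ be the one of $v_{i-1},v_i$ with even index, and let $u_m=v_{m-1}$. The edges $u_i+I_i+w_{\lceil i/2\rceil}$, $1\leq i\leq m$, form a blue $\cP^k_m$.

Next consider the blue edges
$$w_j+I_{2j-1}+v_{2j-1}\quad\text{and}\quad v_{2j-1}+I_{2j}+w_{j+1},\qquad 1\leq j\leq\lfloor m/2\rfloor,$$
where $w_{s+1}=w_1$. For even $m$ they form a $\cC^k_m$. For odd $m$ they form a $w_1$--$w_s$ path of length $m-1$. We close it with the blue edge made of $w_1$, $w_s$, $v_{m-1}$ and $k-3$ vertices of $I_m$.
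\end{proof}

\begin{theorem}\label{paths}
For all $k\geq 3$ and $n\geq m\geq 2$,
$$R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor .$$
\end{theorem}

\begin{proof}
Consider a coloring on $(k-1)n+\lfloor\frac{m+1}{2}\rfloor$ vertices with no red $\cP^k_n$. We need a blue $\cC^k_m$ and a blue $\cP^k_m$. By Lemma \ref{open} we may assume that there is no red $\cC^k_n$. Then Theorem \ref{cycles} gives a blue $\cC^k_m$. If $n>m$, it also gives a blue $\cC^k_{m+1}$, which contains a blue $\cP^k_m$. If $n=m$ and there is no blue $\cP^k_n$, then Lemma \ref{open} with the colors exchanged gives a red $\cP^k_n$, a contradiction.
\end{proof}

For even $m$, formula (\ref{eq:cp}) is one less than the bound that comes from $R(\cC^k_n,\cC^k_{m+1})$, so we use frames once more.

\begin{theorem}\label{cyclepath}
For all $k\geq 3$ and $n>m\geq 2$,
$$R(\cC^k_n,\cP^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor .$$
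\end{theorem}

\begin{proof}
Let $N=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$, and suppose that a coloring of $\cK^k_N$ has no red $\cC^k_n$ and no blue $\cP^k_m$. Then it has no blue $\cC^k_{m+1}$. For odd $m$ this contradicts Theorem \ref{cycles}, so $m$ is even.

Theorem \ref{cycles} also gives $R(\cC^k_{n-1},\cC^k_{m+1})\leq N$. Indeed, this number equals $(k-1)(n-1)+\frac m2$ if $n\geq m+2$, and it equals $R(\cC^k_{m+1},\cC^k_m)=N$ if $n=m+1$. Hence there is a red $\cC^k_{n-1}$, and $(\ast)$ holds. By Lemma \ref{two} we have $m\geq 4$.

Take an $\ell$-frame with $\ell=m-2$ from Corollary \ref{long}, and a set $F$ of exactly $k-2$ free vertices. As $\ell\leq n-3$, the base cycle $\cC$ has two further edges
$$e=e_{\ell+1}=v_\ell+I+y,\qquad e'=e_{\ell+2}=y+I'+v.$$
We obtain a contradiction by adding two blue edges to $\cQ$.

\medskip
\noindent{\bf Case 1.} The edge $r+I+b$ is blue.

Put $r^*=r_0$ if $\ell+2=n-1$, and $r^*=v$ otherwise. Then $\cC-e'$ is a $y$--$r^*$ path, and $r^*\notin V(\cQ)+r$. By Lemma \ref{basic}, one of $y+I'+b_0$ and $r^*+F+b_0$ is blue. Adding this edge to $\cQ$ at $b_0$, and $r+I+b$ at $b$, gives a blue $\cP^k_m$.

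\medskip
\noindent{\bf Case 2.} The edge $r+I+b$ is red.

Put $P=I\cup F$, so that $|P|=2k-4$. Let $T,Y\subseteq P$ satisfy $|T|=k-2$, $|Y|=k-1$ and $|T\cap Y|=1$. The edges $r+T+b$ and $y+Y$ are not both red, by Lemma \ref{basic}. They are not both blue, since they would extend $\cQ$ to a $\cP^k_m$. So their colors differ.

If $T_1,T_2\subseteq P$ are $(k-2)$-sets with $|T_1\cap T_2|=k-3$, then the $(k-1)$-set $P\setminus(T_1\cap T_2)$ meets each of them in exactly one vertex. Hence $r+T_1+b$ and $r+T_2+b$ have the same color. By Remark \ref{conn}, all edges $r+T+b$ with $T\subseteq P$ are red.

Choose $y'\in I'$ and $t\in I$. The path $\cC-e$ is both an $r$--$y'$ path and an $r$--$y$ path. Since $r+F+b$ and $r+I+b$ are red, Lemma \ref{basic} shows that $y'+I+b$ and $y+F+t$ are blue. These two edges meet exactly in $t$ and extend $\cQ$ to a blue $\cP^k_m$.
\end{proof}

Theorems \ref{cycles}, \ref{paths} and \ref{cyclepath} together give Theorem \ref{main}.

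\end{document}
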